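\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathscr}
\newcommand{\ks}{k^{\mathrm s}}
\newcommand{\Ash}{A^{\mathrm{sh}}}
\newcommand{\Knr}{K^{\mathrm{nr}}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
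\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[The reduction of tori]{On the reduction of tori over local fields with imperfect residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field $k$ is imperfect of characteristic $p$. In the special fiber of the N\'eron model of a $K$-torus, consider the components of $p$-power order. We classify the resulting $k$-groups up to split unipotent subgroups: every smooth commutative affine $k$-group with $p$-primary component group occurs. This includes all commutative pseudo-reductive groups and all commutative wound unipotent groups. We also show that the splitting field of a torus does not control the Galois action on its component group. Hence the known formula for that group over perfect residue fields has no general analogue in terms of the Galois lattice.
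\end{abstract}

\maketitle

\section{Introduction}

Fix a complete discrete valuation ring $A$ with fraction field $K$ and residue field $k$ of characteristic $p>0$. Write $\ks$ for a separable closure of $k$, $\g$ for its Galois group, $\Knr$ for the maximal unramified extension of $K$ and $I$ for the inertia group. A $K$-torus $T$ has a N\'eron model $\s T$, locally of finite type over $A$. The geometric components of its special fiber $\s T_k$ form a $\g$-module $\phi(T)$.

If $k$ is perfect, then $\s T_k$ is well understood. Its identity component is the product of a split unipotent group and a torus, which was identified by Nart and Xarles \cite{NX}. The module $\phi(T)$ was computed by Xarles \cite{Xa}. Bertapelle and Gonz\'alez-Avil\'es \cite{BG} then constructed a canonical isomorphism
\begin{equation}\label{formula}
\phi(T)\simeq X_*(T)_I
\end{equation}
with the inertia coinvariants of the cocharacter lattice. This extends a formula that Bitan \cite{Bi} had drawn from work of Kottwitz \cite{Ko} and Haines--Rapoport \cite{HR}. Split unipotent groups have no cohomology, so in \cite{BG} the cohomology of $T$ is reduced to that of a $k$-torus and of $X_*(T)_I$.

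Imperfect residue fields appear as soon as one studies tori over a base of dimension at least two, and much less is known about them. Brahm \cite{Br} proved that $\phi(T)$ is always finitely generated, and described its free part up to an error term that vanishes for perfect $k$. Overkamp and Suzuki \cite{OS1,OS2} showed that several properties of N\'eron models fail over imperfect residue fields, and Overkamp and Vanni \cite{OV} studied tame base change for direct factors of rational varieties. The basic question is which $k$-groups can appear in $\s T_k$ once its split unipotent part is discarded.

Let $\ov T\subset\s T_k$ be the union of the components whose class in $\phi(T)$ has $p$-power order. It is a smooth commutative affine $k$-group with $p$-primary component group. Our main result says that there is no other restriction.

\begin{theorem}\label{main}
Assume that $k$ is imperfect. Let $H$ be a smooth commutative affine $k$-group whose component group has $p$-power order. Then there exist a $K$-torus $T$ and an exact sequence of $k$-groups
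\[
1\to V\to\ov T\to H\to1
\]
in which $V$ is split unipotent.
\end{theorem}

The theorem holds in equal and in mixed characteristic, with no condition on $[k:k^p]$. It is an instance of ``Murphy's law'' in the sense of Vakil \cite{Va}. The following classification is immediate.

\begin{corollary}\label{class}
Assume that $k$ is imperfect. The quotients of the groups $\ov T$ by their largest split unipotent subgroups are exactly the smooth commutative affine $k$-groups that have $p$-primary component group and contain no copy of $\G_a$. In particular, every commutative pseudo-reductive $k$-group, and every connected commutative wound unipotent $k$-group, is the quotient of some $\s T^0_k$ by a split unipotent group.
\end{corollary}

Commutative pseudo-reductive groups are the part of the theory that is left unclassified in \cite{CGP}; see \cite{To} for their diversity. By the corollary, all of them occur in the reductions of parahoric group schemes, already for tori. Also, although $T$ is unirational, $\s T_k^0$ can have any wound curve group as a quotient. The effect on cohomology is as follows.

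\begin{corollary}[=Corollary \ref{coh}]
Assume that $k$ is imperfect. For every smooth commutative unipotent $k$-group $U$ there is a $K$-torus $T$ such that $H^1(k,U)$ is isomorphic to the $p$-primary part of $\Ker[H^1(K,T)\to H^1(\Knr,T)]$.
\end{corollary}

One might still hope to repair \eqref{formula} by a more elaborate expression in the lattice $X_*(T)$, the Galois group of a splitting field and its ramification subgroups. In Section \ref{action} we rule this out.

\begin{theorem}[=Theorem \ref{nogo}]\label{nogo0}
Assume that $k$ is imperfect, and that $K$ has characteristic $p$ or contains the $p$-th roots of unity. Let $\Phi$ be a finite $\g$-module killed by $p$. Then there exist an elementary abelian $p$-extension $L/K$ with purely inseparable residue extension, a $K$-torus $T$ split by $L$, and a surjection of $\g$-modules $\phi(T)\to\Phi$.
\end{theorem}

For such a torus, $\g=\Gal(L\Knr/L)$ acts trivially on $X_*(T)$ and on $\Gal(L/K)$. It therefore acts trivially on everything built functorially from them and from subgroups of $\Gal(L/K)$. Yet its action on $\Phi$ is arbitrary.

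The difficulty in proving Theorem \ref{main} is that homomorphisms of tori are discrete, whereas the equations of $H$ have arbitrary coefficients in $k$. We use two devices, both of which need inseparable residue extensions. First, a norm equation can simulate a congruence modulo the maximal ideal (Proposition \ref{cong}). Second, arbitrary coefficients can be stored in the differences between the conjugates of an algebraic integer, and then read off by a product of conjugates (Proposition \ref{subst}).

The resulting tori have very large dimension, and we do not determine which groups occur in a given dimension. The subgroup $V$ cannot be omitted (Remark \ref{needV}).

\section{Preliminaries}

From now on $k$ is imperfect and all group schemes are commutative. We fix a uniformizer $\pi$, and let $v$ be the valuation of $\Ksep$ with $v(\pi)=1$. Thus $v(p)=\infty$ if $K$ has characteristic $p$. The ring of integers of $\Knr$ is $\Ash$. For a finite separable extension $F/K$, we write $O_F$ and $\m_F$ for the ring of integers and its maximal ideal. Weil restriction is denoted by $R$.

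\subsection{Smooth Models and Split Covers}
A \emph{split cover} is a faithfully flat homomorphism of smooth affine $k$-groups whose kernel is split unipotent, that is, a successive extension of copies of $\G_a$. Split covers are stable under composition, products and pullback along homomorphisms. They induce isomorphisms on component groups.

\begin{lemma}\label{lines}
Let $U$ be a smooth unipotent $k$-group. Assume that every point of $U(\ks)$ is joined to $1$ by a morphism $\Aff^1_{\ks}\to U_{\ks}$. Then $U$ is split.
\end{lemma}

\begin{proof}
The group $U$ is connected. Its quotient by its largest split subgroup is wound, and remains wound over $\ks$ \cite[B.3.2, B.3.4]{CGP}. So this quotient receives only constant morphisms from $\Aff^1_{\ks}$. The dense subgroup $U(\ks)$ therefore maps to $1$ in it.
\end{proof}

For a $K$-torus $T$, let $\s T^\flat\subset\s T$ be the open subgroup with fibers $T$ and $\ov T$. It is functorial in $T$ and compatible with products. It is of finite type because $\phi(T)$ is finitely generated \cite[Theorem 2.3.2]{Br}, and hence affine \cite[Proposition 2.3.1]{An}. A homomorphism $u$ of tori induces a homomorphism $\bar u$ of the groups $\ov T$. We use three standard facts.

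\begin{enumerate}
\item[(N1)] Let $\s X$ and $\s Y$ be smooth affine $A$-schemes. A morphism of generic fibers that maps $\s X(\Ash)$ into $\s Y(\Ash)$ extends uniquely over $A$ \cite[1.7]{BT}.
\item[(N2)] Let $\s G$ be a smooth affine $A$-group and $H\subset\s G_k$ a smooth closed subgroup. The dilatation $\s G_H$ is a smooth affine model of $\s G_K$. Its $\Ash$-points are those of $\s G$ that reduce into $H$, and $(\s G_H)_k\to H$ is a split cover. See \cite[3.2]{BLR} and \cite[Theorem 1.7]{WW}.
\item[(N3)] N\'eron models commute with Weil restriction. An $O_F$-torus $\tau$ is the identity component of the N\'eron model of $\tau_F$, whose component group is torsion-free \cite[7.6, 10.1]{BLR}. Hence $\s T^\flat=R_{O_F/A}\tau$ for $T=R_{F/K}\tau_F$.
\end{enumerate}

\begin{lemma}\label{base}
Let $K_0/K$ be a finite separable extension with residue field $k$, let $T_0$ be a $K_0$-torus, and put $T=R_{K_0/K}T_0$. Then there is a split cover $\ov T\to\ov T_0$.
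\end{lemma}

\begin{proof}
By (N3), $\s T_k$ is the Weil restriction of $\s T_0$ from the local $k$-algebra $O_{K_0}/\pi$. Since $\s T_0$ is smooth, this group maps onto $\s T_{0,k}$, and the kernel is filtered by vector groups.
\end{proof}

\subsection{Groups of Principal Units}
For $n\ge2$, let $\Lambda_n$ be the split unipotent $k$-group
\[
\Lambda_n(B)=1+tB[t]/(t^n).
\]
Over an algebraic closure of $k$, it is generated by the elements $1-zt$. So a homomorphism from $\Lambda_n$ to an algebraic $k$-group is determined by its restriction to the line $z\mapsto1-zt$.

Every unipotent algebraic $k$-group embeds in a power of a truncated Witt group \cite[V, \S1, 2.5]{DG}. By the Artin--Hasse decomposition, $\Lambda_n$ is a product of truncated Witt groups whose maximal length tends to infinity with $n$. Hence every unipotent algebraic $k$-group embeds in some $\Lambda_n^r$ with $p\nmid n$.

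\begin{lemma}\label{free}
Let $l/k$ be a finite extension and let $D\ge n$. Then there is a split cover $\Lambda_D^s\to R_{l/k}\Lambda_n$ for some $s$.
\end{lemma}

\begin{proof}
Let $b$ run through a $k$-basis of $l$, let $1\le i<n$, and consider the homomorphism $(g_{b,i})\mapsto\prod g_{b,i}(bt^i)$. Restrict it to the affine space of tuples $(1-z_{b,i}t)$. Solving for one power of $t$ at a time shows that this restriction is an isomorphism of schemes. Thus the homomorphism has a scheme-theoretic section, and its kernel is a direct factor of an affine space. Now apply Lemma \ref{lines}.
\end{proof}

\begin{lemma}\label{normone}
Let $M/K$ be a finite separable extension with uniformizer $\pi$, whose residue field $l$ is purely inseparable over $k$. Let $L=M(y)$, where $y^n=\pi$, $n\ge2$ and $p\nmid n$. Let $S$ be the kernel of the norm $R_{L/K}\G_m\to R_{M/K}\G_m$. Then reduction modulo $\pi$ identifies $\ov S$ with the group $R_{l/k}\Lambda_n$ of principal units of $O_L/\pi=l[y]/(y^n)$.
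\end{lemma}

\begin{proof}
The norm $R_{O_L/O_M}\G_m\to\G_m$ is smooth because $n$ is invertible. Its kernel is therefore smooth. It contains all unramified points of the norm one torus, so it is the N\'eron model of that torus \cite[7.1, Theorem 1]{BLR}. Its special fiber is $\{f:f(0)^n=1\}=\mu_n\times\Lambda_{n,l}$. Now use (N3).
\end{proof}

\subsection{Conjugates with Prescribed Differences}

\begin{lemma}\label{conj}
Let $q>1$ be a power of $p$. Let $f\in A[X]$ be monic of degree $q$, with
\[
f\equiv X^q \pmod\pi,\qquad f(X+Y)\equiv f(X)+f(Y)\pmod{\pi^q},\qquad f'\ne0.
\]
Let $a\in A$ have residue $\bar a\notin k^p$, and let $f(\alpha)=a$. Then $M=K(\alpha)$ is separable of degree $q$, and $O_M/\pi=k(\bar a^{1/q})$. If $w\in\Ksep$ is integral and $f(w)\equiv0\pmod{\pi^q}$, then some $K$-conjugate of $\alpha$ is congruent to $\alpha+w$ modulo $\pi$.
\end{lemma}

\begin{proof}
The polynomial $f-a$ is irreducible modulo $\pi$ and has nonzero derivative. This gives the first assertion. As $\alpha'$ runs through the $q$ conjugates of $\alpha$, we have
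\[
\prod_{\alpha'}(\alpha+w-\alpha')=f(\alpha+w)-f(\alpha)\equiv0\pmod{\pi^q}.
\]
So one of the factors has valuation at least $1$.
\end{proof}

\begin{lemma}\label{diff}
Let $\{w_1,\dots,w_C\}\subset\Ksep$ be a nonempty Galois-stable set of elements of positive valuation. Put $Q=p^C$ and assume that $v(p)\ge Q$. Then there is a separable extension $M=K(\alpha)$ with the following properties.
\begin{enumerate}
\item[(i)] $O_M=A[\alpha]$ and $O_M/\pi=k[\alpha]/(\alpha^Q-\bar a)$, with $\bar a\notin k^p$.
\item[(ii)] Each $\alpha+w_i$ is congruent modulo $\pi$ to a $K$-conjugate of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_0=\prod(X-n_1w_1-\dots-n_Cw_C)$, the product being over all $0\le n_i<p$. Then $f_0\in A[X]$, $f_0\equiv X^Q\pmod\pi$ and $f_0(w_i)=0$. When the $w_i$ are replaced by indeterminates over $\F_p$, this product is an additive polynomial, since its roots form a group. Hence $f_0$ is additive modulo $p$. Apply Lemma \ref{conj} to $f=f_0+\pi^NX$, with $N\ge Q$ chosen so that $f'\neq0$.
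\end{proof}

\section{Proof of Theorem \ref{main}}

For a finite separable extension $\Omega/K$, put $R_\Omega=R_{\Omega/K}\G_m$. By (N3),
\[
\ov R_\Omega(\ks)=\big((O_\Omega/\pi)\otimes_k\ks\big)^*.
\]
This group embeds in the corresponding group for any larger field, so we may enlarge $\Omega$ freely. Call a homomorphism of tori $u\colon P\to R_\Omega$ \emph{principal} if it maps $\s P^\flat(\Ash)$ into $1+\m_\Omega\otimes_A\Ash$. This can be checked on $\bar u$. The principal homomorphisms form a group.

\subsection{Imposing Congruences}

\begin{proposition}\label{cong}
Let $u_1,\dots,u_r\colon P\to R_\Omega$ be principal. Let $H\subset\ov P$ be a smooth closed subgroup with $p$-primary component group such that
\[
H(\ks)=\{x\in\ov P(\ks):\bar u_1(x)=\dots=\bar u_r(x)=1\}.
\]
Then there exist a $K$-torus $T$ and a split cover $\ov T\to H$.
\end{proposition}

\begin{proof}
We may assume that the ramification index $e$ of $\Omega/K$ is at least $2$.\emph{An auxiliary extension.} Let $\varpi$ be a uniformizer of $\Omega$. The residue field of $\Omega$ is imperfect, so we can choose $b\in O_\Omega$ whose residue is not a $p$-th power. Let $q>e$ be a power of $p$, and put
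\[
\Omega'=\Omega(\gamma),\qquad \gamma^q+\varpi^{e-1}\gamma=b.
\]
Then $O_{\Omega'}=O_\Omega[\gamma]$ has uniformizer $\varpi$. Since $p\in\varpi^eO_\Omega$, the extension is separable with different $(\varpi^{e-1})$. Hence $\Tr(O_{\Omega'})=\varpi^{e-1}O_\Omega$.

Modulo $\varpi^{e-1}$, the ring $O_{\Omega'}$ is obtained by adjoining a $q$-th root of $b$ to a ring of characteristic $p$. After the faithfully flat base change that adjoins $b^{1/q}$, multiplication by any element becomes a scalar plus a strictly triangular matrix. Thus all coefficients of its characteristic polynomial, other than the first and last, are divisible by $\varpi^{e-1}$. As $q>e$, it follows that
\begin{equation}\label{norm}
N_{\Omega'/\Omega}(1+\varpi^ix)\equiv1+\varpi^i\Tr(x)\pmod{\varpi^{i+e}}\qquad(i\ge1).
\end{equation}
This is a congruence between polynomials in the coordinates of $x\in O_{\Omega'}$.

For $F=\Omega$ or $\Omega'$ and $i\ge1$, let $\s U_F^i$ be the Weil restriction to $A$ of $\Spec O_F[x,(1+\varpi^ix)^{-1}]$. It is a smooth affine model of $R_F$, whose points are the units $1+\varpi^ix$. By \eqref{norm}, the norm extends to
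\[
\nu\colon\s U^1_{\Omega'}\to\s U^e_\Omega.
\]
Filter both special fibers by the divisibility of $x$ by powers of $\varpi$. The graded pieces are the vector groups attached to the $k$-vector spaces $O_{\Omega'}/\varpi$ and $O_\Omega/\varpi$. By \eqref{norm}, $\nu_k$ respects the filtrations and induces the surjective linear map $\varpi^{1-e}\Tr$ on each graded piece. Therefore $\nu_k$ is a split cover. The generic fiber of $\nu$ is also smooth, so $\nu$ is smooth.

\emph{The torus.} Put $u=(u_1,\dots,u_r)$ and
\[
T=\{(x,z)\in P\times R_{\Omega'}^r: u(x)=N_{\Omega'/\Omega}(z)\}.
\]
It is an extension of $P$ by a torus, hence a torus. Let $\s P_H$ be the dilatation of $\s P^\flat$ along $H$. By (N1) and (N2), $u$ extends to $\s P_H\to(\s U_\Omega^e)^r$. The fiber product
\[
\s G=\s P_H\times_{(\s U^e_\Omega)^r}(\s U^1_{\Omega'})^r
\]
is a smooth affine model of $T$, and $\s G_k\to(\s P_H)_k\to H$ is a composite of split covers. It remains to prove that $\s G=\s T^\flat$.

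The component group of $\s G_k$ is $p$-primary, so the N\'eron property gives a morphism $\s G\to\s T^\flat$. Conversely, let $(x,z)\in\s T^\flat(\Ash)$. By functoriality, $x\in\s P^\flat(\Ash)$ and the $z_j$ are units. We have
\[
z_j^q\equiv N(z_j)=u_j(x)\equiv1\pmod\varpi,
\]
and the ring $(O_{\Omega'}/\varpi)\otimes_k\ks$ is reduced. Hence $z_j\equiv1\pmod\varpi$. Now \eqref{norm} gives $u_j(x)\equiv1\pmod\pi$, so $x$ reduces into $H$. Thus $(x,z)\in\s G(\Ash)$. By (N1), we obtain a morphism $\s T^\flat\to\s G$ inverse to the previous one.
\end{proof}

\subsection{Realizing Substitutions}
If $w\in O_\Omega$ and $v(w)\ge1/D$, then the substitution $g\mapsto g(w)$ is a homomorphism $\Lambda_D\to\ov R_\Omega$. The next proposition realizes finitely many substitutions at once by homomorphisms of tori.

\begin{proposition}\label{subst}
Let $D\ge2$ be prime to $p$. Let $\Sigma\subset\Ksep$ be a finite Galois-stable set of elements of valuation at least $1/D$. Assume that
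\begin{equation}\label{large}
v(p)\ge p^{(|\Sigma|+D)(2D+1)}.
\end{equation}
Then there exist a torus $S$, a smooth closed subgroup $Z\subset\ov S$, a split cover $\rho\colon Z\to\Lambda_D$, and principal homomorphisms $u_*$ and $u_w$ $(w\in\Sigma)$ from $S$ to some $R_\Omega$, such that
\begin{enumerate}
\item[(i)] $Z(\ks)=\{z\in\ov S(\ks):\bar u_*(z)=1\}$, and
\item[(ii)] $\bar u_w(z)=\rho(z)(w)$ for all $z\in Z(\ks)$ and $w\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $m\in\{2D,2D+1\}$ prime to $p$, and choose $\eta,y\in\Ksep$ with $\eta^D=y^m=\pi$. Let $\Sigma'$ be the union of $\Sigma$ and the set of conjugates of $\eta$. The elements
\[
w/(\zeta y)\qquad(w\in\Sigma',\ \zeta^m=1)
\]
have valuation at least $1/D-1/m\ge1/m$. They form a Galois-stable set whose cardinality $C$ satisfies $m\le C\le(|\Sigma|+D)m$. By \eqref{large}, Lemma \ref{diff} applies to this set. It gives a field $M=K(\alpha)$ with residue field $l=k[\alpha]/(\alpha^Q-\bar a)$, where $Q=p^C\ge m$.

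Put $L=M(y)=M\otimes_KK(y)$. Let $\Omega$ be a finite Galois extension of $K$ containing $L$ and $\Sigma'$. For each $w\in\Sigma'$ and each $\zeta$, there is a $K$-embedding $\sigma_{w,\zeta}\colon L\to\Omega$ with
\begin{equation}\label{sigma}
\sigma_{w,\zeta}(y)=\zeta y,\qquad \sigma_{w,\zeta}(\alpha)\equiv\alpha+\frac w{\zeta y}\pmod\pi.
\end{equation}

Let $S$ be the product of the tori of Lemma \ref{normone} for $L/M$ and for $K(\eta)/K$. Then $\ov S=R_{l/k}\Lambda_m\times\Lambda_D$. We write its points as pairs $(f(\alpha,y),g(\eta))$. Define homomorphisms $S\to R_\Omega$ by
\[
u_w(f,g)=\prod_{\zeta^m=1}\sigma_{w,\zeta}(f)\quad(w\in\Sigma'),\qquad u_*(f,g)=u_\eta(f,g)\,g^{-1}.
\]
They are principal.

\emph{All the $\bar u_w$ are specializations of one homomorphism.} Since $Q\ge m$, the rule $\alpha\mapsto\alpha+W$, $y\mapsto Y$ defines a homomorphism of $k$-algebras
\[
l[y]/(y^m)\to l[Y,W]/(Y^m,W^m).
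\]
Consider
\[
\Theta(f)=\prod_{\zeta^m=1}f(\alpha+\zeta^{-1}W,\ \zeta Y).
\]
This product is symmetric in the roots of unity, so it is defined over $k$. It is invariant under $(Y,W)\mapsto(\zeta Y,\zeta^{-1}W)$. A monomial $Y^iW^j$ with $0\le i,j<m$ is invariant only if $i=j$. Hence $\Theta(f)$ is a polynomial in $t=YW$, and we obtain a homomorphism of $k$-groups
\[
\Theta\colon R_{l/k}\Lambda_m\to R_{l/k}\Lambda_m.
\]
For $w\in\Sigma'$, both $y^m$ and $(w/y)^m$ vanish modulo $\pi$. So we may substitute $Y=y$ and $W=w/y$, and \eqref{sigma} yields
\begin{equation}\label{theta}
\bar u_w(f,g)=\Theta(f)(w).
\end{equation}

We need two further identities. For a scalar $\lambda$ and a point $h$ of $\Lambda_m$,
\begin{equation}\label{ident}
\Theta\big(f(\alpha,\lambda y)\big)(t)=\Theta(f)(\lambda t),\qquad \Theta\big(h(\alpha y)\big)(t)=h(t)^m.
\end{equation}
The first is clear. The left side of the second is $\prod_\zeta h(\zeta\alpha Y+t)$. This is a polynomial in $t$ and $(\alpha Y)^m=0$, so it equals $h(t)^m$.

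\emph{The subgroup $Z$.} Let $Z'\subset\ov S$ be the closed subgroup scheme defined by
\[
\Theta(f)(t)\equiv g(t)\pmod{t^D}.
\]
Let $Z\subset Z'$ be the Zariski closure of $Z'(\ks)$. It is a smooth $k$-subgroup, and every morphism from a smooth scheme to $Z'$ factors through it. Put $\rho(f,g)=g$. The substitution $t\mapsto\eta$ identifies $l[t]/(t^D)$ with the subring $O_{M(\eta)}/\pi$ of $O_\Omega/\pi$. Hence \eqref{theta} gives (i). It also gives (ii), since $w^D\equiv0\pmod\pi$.

Finally, we show that $\rho$ is a split cover. Lift a point $g$ of $\Lambda_D$ to $\Lambda_m$ as a polynomial of degree less than $D$. Let $h$ be the $m$-th root of this lift; the $m$-th power map is an automorphism of $\Lambda_m$. By \eqref{ident}, $g\mapsto(h(\alpha y),g)$ is a scheme-theoretic section of $\rho$. Thus $Z\simeq\Ker\rho\times\Lambda_D$ as schemes. So $\rho$ is faithfully flat and its kernel is smooth. By \eqref{ident} again, the line $\lambda\mapsto(f(\alpha,\lambda y),1)$ joins any $\ks$-point $(f,1)$ of the kernel to $1$ inside the kernel. Lemma \ref{lines} shows that the kernel is split.
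\end{proof}

\subsection{Equations for $H$}\label{equations}
Let $H$ be as in Theorem \ref{main}. The choices in this subsection depend only on $H$ and $k$, and not on $K$.

Let $\tau$ be the maximal torus of $H$. Then $U=H/\tau$ is unipotent, and $\tau$ is a direct factor of $H$ over the perfect closure of $k$ \cite[IV, \S3, 1.1]{DG}. So there is a retraction $H_l\to\tau_l$ over a field of the form
\[
l=k(\beta_1,\dots,\beta_d),\qquad\beta_i^q=a_i\in k,
\]
where $q\ge3$ is a power of $p$ and the $a_i$ are $p$-independent. By adjunction, we obtain a homomorphism $j\colon H\to R_{l/k}\tau_l$ that restricts to the natural inclusion on $\tau$.

Let $k'/k$ be a finite Galois extension that splits $\tau$, and let $\chi_1,\dots,\chi_n$ be a basis of the characters of $\tau_{k'}$. Put $l'=l\otimes_kk'$. Let $\partial_i\colon l'\to l'[t]/(t^{q-1})$ be the $k'$-algebra homomorphism that sends $\beta_i$ to $\beta_i+t$ and fixes the other generators. Define
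\[
\iota\colon R_{l/k}\tau_l\to E_1:=(R_{l'/k}\Lambda_{q-1})^{dn},\qquad
x\mapsto\left(\frac{\partial_i(\chi_h(x))}{\chi_h(x)}\right)_{i,h}.
\]
This homomorphism is trivial on $\tau$. Conversely,
\begin{equation}\label{keriota}
\{x\in(R_{l/k}\tau_l)(\ks):\iota(x)=1\}=\tau(\ks).
\end{equation}
Indeed, write an element of $l\otimes_k\ks$ as a polynomial of degree less than $q$ in each $\beta_i$. If it is fixed by $\partial_i$, then its divided derivatives in $\beta_i$ of orders $1,p,\dots,q/p$ vanish, because $q/p<q-1$. So it does not involve $\beta_i$.

The homomorphism $\iota\circ j$ factors through $U$. Combining it with an embedding $U\hookrightarrow\Lambda_N^r$, we obtain an embedding
\[
U\hookrightarrow E:=E_1\times\Lambda_N^r.
\]
Choose also an embedding $E/U\hookrightarrow E_2:=\Lambda_{N'}^{r'}$ with $p\nmid N'$. Let $\theta\colon E\to E_1\times E_2$ have as components the projection to $E_1$ and the composite $E\to E/U\to E_2$. The homomorphism $H\to R_{l/k}\tau_l\times E$ has trivial kernel, so it is a closed immersion. It gives
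\begin{equation}\label{Heq}
H(\ks)=\{(x,c)\in(R_{l/k}\tau_l\times E)(\ks):\theta(c)=(\iota(x),1)\}.
\end{equation}
To see this, take $(x,c)$ on the right. Then $c\in U(\ks)$, so $c$ lifts to some $h\in H(\ks)$. By \eqref{keriota}, $x/j(h)$ lies in $\tau(\ks)$, and we multiply $h$ by this element.

By Lemma \ref{free}, there is a split cover $\kappa\colon\Lambda_{D_0}^s\to E$ for some $D_0$ and $s$. Index the factors of $E_1\times E_2$ by $a$, and those of $\Lambda_{D_0}^s$ by $b$. The $a$-th factor is the group of principal units of an algebra $B_a$, equal to $l'[t]/(t^{q-1})$ or to $k[t]/(t^{N'})$. Let $\theta_{ab}$ be the components of $\theta\circ\kappa$. The restriction of $\theta_{ab}$ to the line $1-zt$ is given by a polynomial
\[
P_{ab}(z)\in1+z\,tB_a[z].
\]
Let $n_0\ge1$ bound the degrees of the $P_{ab}$, and let $n_1$ bound the dimensions of the $B_a$ over $k$. Fix $D\ge\max(D_0,n_0n_1)$ prime to $p$. We compose $\kappa$ and the $\theta_{ab}$ with the truncation $\Lambda_D\to\Lambda_{D_0}$. This does not change the $P_{ab}$, and $\kappa$ remains a split cover.

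\subsection{Lifting the Equations}
Let $n_2$ be the number of pairs $(a,b)$. If $K$ has characteristic $0$, Lemma \ref{base} allows us to replace it by a totally ramified extension of large degree. So we may assume that
\[
v(p)\ge\max\big(q,\ p^{(n_0n_1n_2+D)(2D+1)}\big).
\]
Below, $\Omega$ is a sufficiently large finite Galois extension of $K$.

\emph{Lifting $\iota$.} Lift $a_i$ to $\tilde a_i\in A$, and choose $\tilde\beta_i$ with $\tilde\beta_i^q+\pi\tilde\beta_i=\tilde a_i$. Since the $a_i$ are $p$-independent, the tensor product $M_1$ of the fields $K(\tilde\beta_i)$ is a field, and $O_{M_1}/\pi=l$. Let $K'/K$ be unramified with residue field $k'$, and choose $\epsilon$ with $\epsilon^{q-1}=-\pi$. Then $B_a=O_{F_a}/\pi$, where $F_a$ is either $M_1K'(\epsilon)$, with $t=\epsilon$, or $K(\pi^{1/N'})$, with $t=\pi^{1/N'}$. In this way we regard every $B_a$ as a subring of $O_\Omega/\pi$.

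The element $\epsilon$ is a root of $X^q+\pi X$. By Lemma \ref{conj}, each $\partial_i$ is therefore the reduction modulo $\pi$ of a $K'$-embedding $M_1K'\to\Omega$. Let $\tilde\tau$ be the $A$-torus lifting $\tau$, and put $P_0=R_{M_1/K}\tilde\tau_{M_1}$. By (N3), $\ov P_0=R_{l/k}\tau_l$. The characters $\chi_h$ lift to $K'$. Thus the formula that defines $\iota$ gives principal homomorphisms $\iota_a\colon P_0\to R_\Omega$ whose reductions are the components of $\iota$. For the indices $a$ belonging to $E_2$, put $\iota_a=1$.

\emph{Lifting $\theta\circ\kappa$.} Lift $X^{n_0}P_{ab}(1/X)$ to a monic polynomial of degree $n_0$ over $O_{F_a}$. By perturbing its coefficients by multiples of $\pi$, we may take it to be separable. Let $\Sigma_{ab}$ be its set of roots. Its non-leading coefficients lie in $\m_{F_a}$, so each root has valuation at least $1/(n_0n_1)\ge1/D$. We claim that
\begin{equation}\label{roots}
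\theta_{ab}(g)=\prod_{w\in\Sigma_{ab}}g(w)
\end{equation}
as homomorphisms $\Lambda_D\to\ov R_\Omega$. Indeed, both sides take the value $P_{ab}(z)$ at $g=1-zt$.

Let $\Sigma$ be the set of all $K$-conjugates of the elements of the $\Sigma_{ab}$. Then $|\Sigma|\le n_0n_1n_2$, so Proposition \ref{subst} applies. Let $S$, $Z$, $\rho$, $u_*$ and $u_w$ be as given there.

\emph{Conclusion.} On the torus $P=P_0\times S^s$, with coordinates $(x,z_1,\dots,z_s)$, consider the principal homomorphisms
\[
u_*(z_b)\quad\text{for all }b,\qquad\qquad
\iota_a(x)^{-1}\prod_b\prod_{w\in\Sigma_{ab}}u_w(z_b)\quad\text{for all }a.
\]
By Proposition \ref{subst} and \eqref{roots}, a point $(x,z)\in\ov P(\ks)$ is killed by all their reductions if and only if
\[
z\in Z(\ks)^s\qquad\text{and}\qquad\theta(\kappa(\rho(z)))=(\iota(x),1).
\]
By \eqref{Heq}, these are exactly the $\ks$-points of the closed subgroup
\[
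H'=H\times_EZ^s\subset R_{l/k}\tau_l\times\ov S^{\,s}=\ov P.
\]
Since $Z^s\to\Lambda_D^s\to E$ is a split cover, so is $H'\to H$. In particular, $H'$ is smooth with $p$-primary component group. Proposition \ref{cong} now gives a torus $T$ and a split cover $\ov T\to H'$. The composite $\ov T\to H$ is a split cover, which proves Theorem \ref{main}.\qed

\begin{remark}\label{needV}
Suppose that $p$ is odd. A one-dimensional torus is either unramified or the norm one torus of a tamely ramified quadratic extension. By (N3) and Lemma \ref{normone}, $\ov T$ is then a torus or $\G_a$. Hence a one-dimensional wound unipotent group is never itself of the form $\ov T$.
\end{remark}

\section{Unramified Cohomology of Tori}

If $k$ is perfect, the cohomology of a torus with unipotent reduction is, in positive degrees, that of a finite Galois module \cite[\S4]{BG}. In our setting every unipotent group contributes.

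\begin{corollary}\label{coh}
For every smooth commutative unipotent $k$-group $U$, there is a $K$-torus $T$ such that $H^1(k,U)$ is isomorphic to the $p$-primary part of $\Ker[H^1(K,T)\to H^1(\Knr,T)]$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, there is a torus $T$ with a split cover $\ov T\to U$. Split unipotent groups have trivial Galois cohomology in positive degrees, so $H^1(k,\ov T)=H^1(k,U)$. By inflation-restriction, the N\'eron property and \cite[Theorem 11.7]{Gr}, the kernel in the statement is
\[
H^1(\g,T(\Knr))=H^1(\g,\s T(\Ash))=H^1(k,\s T_k).
\]

The torus $T_{\Knr}$ contains no copy of $\G_m$. Otherwise a nonzero power map of $\G_m$ would factor through $\s T^0_{\ks}$, which is unipotent. Hence $\phi(T)$ is finite \cite[10.2, Theorem 1]{BLR}. So $\s T_k/\ov T$ is finite of order prime to $p$, while $\ov T$ is killed by a power of $p$. Therefore $H^1(k,\ov T)$ is the $p$-primary part of $H^1(k,\s T_k)$.
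\end{proof}

\section{The Galois Action on Components}\label{action}

The proof of Theorem \ref{main} gives no control on the splitting field of $T$. To prove Theorem \ref{nogo0}, we use a different construction, based on logarithmic differential forms.

Fix $a\in k\setminus k^p$. For a separable field extension $k'/k$, define
\[
C\colon k'^p(a)\to k',\qquad C\Big(\sum_{i=0}^{p-1}a^ix_i^p\Big)=x_0.
\]
A form in $\Omega^1_{k'}=\Omega^1_{k'/\F_p}$ is \emph{logarithmic} if it equals $\dlog u=du/u$ for some $u\in k'^*$. Logarithmic forms are closed. The form $x\dlog a$ is closed if and only if $x\in k'^p(a)$. By the theorem of Jacobson and Cartier \cite[Theorem 9.2.2]{GS}, it is logarithmic if and only if, in addition, $C(x)=x$.

For a $k$-subspace $V\subset k^n$, put
\[
\Phi_V(k')=\{\omega\in V\otimes_k\Omega^1_{k'}:\ \omega_1,\dots,\omega_n\text{ are logarithmic}\}.
\]

\begin{lemma}\label{logforms}
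Let $\Phi$ be a finite $\g$-module killed by $p$. There is a subspace $V\subset k^n$, for some $n$, such that
\begin{enumerate}
\item[(i)] $\Phi_V(\ks)\simeq\Phi$ as $\g$-modules,
\item[(ii)] $\Phi_V(k')=\Phi_V(\ks)$ for every separable field extension $k'/\ks$, and
\item[(iii)] $V\cap\F_p^n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\dim_{\F_p}\Phi$ and $n=p\delta$. By Galois descent, $N=\Hom_\g(\Phi,(\ks)^p(a))$ is a $k^p$-form of the $n$-dimensional $(\ks)^p$-vector space $\Hom(\Phi,(\ks)^p(a))$.

We claim that $N$ is spanned by elements $c$ with $C\circ c=c$. Let $k_1/k$ be a finite Galois extension that splits $\Phi$. The trace $\Hom(\Phi,k_1^p(a))\to N$ is surjective and preserves the condition $C\circ c=c$. For $\mu\in k_1^p$, the element $w_\mu=a\mu/(1+a\mu)$ is fixed by $C$, because $w_\mu\dlog a=\dlog(1+a\mu)$. So it suffices to show that the $w_\mu$ span $k_1^p(a)$ over $k^p$.

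Let $\lambda$ be a $k^p$-linear form that kills every $w_\mu$. For fixed $\mu$, the function $z\mapsto\lambda(w_{z\mu})$ is rational and vanishes on the infinite field $k^p$. Expanding it at $z=0$, we find $\lambda(a^i\mu^i)=0$ for all $i\ge1$. For each $i$, the elements $\mu^i$ span $k_1^p$ over $k^p$, since the $i$-th power map of the torus $R_{k_1^p/k^p}\G_m$ is dominant. Thus $\lambda=0$, which proves the claim.

Choose a basis $c_1,\dots,c_n$ of $N$ with $C\circ c_j=c_j$. It defines an injective $\g$-equivariant linear map $\Phi\otimes\ks\to(\ks)^n$. Its image is $V\otimes_k\ks$ for a unique $V\subset k^n$. Choose a basis of $\Phi$, and regard the $c_j$ as vectors with $\delta$ entries. For $k'$ as in (ii), they form a $k'^p$-basis of $k'^p(a)^\delta$.

An element of $\Phi_V(k')$ has the form $(c_j\cdot\eta)_j$ for a unique $\eta\in(\Omega^1_{k'})^\delta$. Closedness is a $k'^p$-linear condition, so $c\cdot\eta$ is closed for every $c\in k'^p(a)^\delta$. In particular $\eta_i$ and $a\eta_i$ are closed, whence $da\wedge\eta_i=0$. Therefore $\eta=x\dlog a$ with $x\in k'^p(a)^\delta$, and $C(c_j\cdot x)=c_j\cdot x$ for all $j$.

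The $k'^p$-bilinear form $(c,x)\mapsto C(c\cdot x)^p$ is nondegenerate. If $(c_j^*)$ is the basis dual to $(c_j)$, then
\[
x=\sum_j(c_j\cdot x)^p\,c_j^*.
\]
So $x$ is fixed by a Frobenius-semilinear endomorphism of $k'^\delta$, and such a map has at most $p^\delta$ fixed points. On the other hand, every $x\in\F_p^\delta=\Phi$ gives an element of $\Phi_V(\ks)$, since $C\circ c_j=c_j$. This proves (i) and (ii).

Finally, if $0\ne e\in V\cap\F_p^n$, then $\Phi_V(\ks)$ contains the infinitely many elements $e\otimes\dlog u$, $u\in(\ks)^*$. This contradicts (i), and proves (iii).
\end{proof}

Assume now that $K$ has characteristic $p$, or that it contains a primitive $p$-th root of unity $\zeta$. Let $K'\supset K$ be a henselian discretely valued field with uniformizer $\pi$, whose residue field $k'$ is separably closed. For $\beta\in k'$ with lift $\tilde\beta$, let $\chi_\beta\in H^1(K',\Z/p)$ be the Artin--Schreier class of $\tilde\beta/\pi$ in the first case, and the Kummer class of $1+(\zeta-1)^p\tilde\beta/\pi$ in the second. By Hensel's lemma, $\chi_\beta$ is independent of the lift and additive in $\beta$. We write $(\chi,f)\in\Br(K')$ for the class of a cyclic algebra.

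We use the following part of Kato's computation of the Brauer group (\cite{Ka1}, \cite[\S\S3--6]{Ka2}). \emph{The rule
\begin{equation}\label{kato}
\beta\dlog\bar u\longmapsto(\chi_\beta,u)\qquad(\beta\in k',\ u\text{ a unit})
\end{equation}
defines an injective homomorphism $\Omega^1_{k'}\to\Br(K')$.} This is the step of conductor one in Kato's filtration; the step below it vanishes because $k'$ is separably closed.

In particular, $\chi_\beta\ne0$ if $\beta\ne0$ and $k'$ is imperfect. Moreover, the symbol relations $[x,x)=0$ and $\{1+x,-x\}=0$ give $(\chi_\beta,\pi)=(\chi_\beta,\pm\tilde\beta)$ for $\beta\ne0$. So $(\chi_\beta,\pi)$ is the image of $d\beta$ under \eqref{kato}.

\begin{theorem}\label{nogo}
Assume that $K$ has characteristic $p$ or contains the $p$-th roots of unity. Let $\Phi$ be a finite $\g$-module killed by $p$. Then there exist an elementary abelian $p$-extension $L/K$ with purely inseparable residue extension, a $K$-torus $T$ split by $L$, and a surjection of $\g$-modules $\phi(T)\to\Phi$.
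\end{theorem}

\begin{proof}
Take $V\subset k^n$ as in Lemma \ref{logforms}. Let $(\beta_{ij})$ be the $r\times n$ matrix whose rows are the vectors $b$ and $ab$, where $b$ runs through a basis of the annihilator of $V$.

\emph{The torus.} Choose an $\F_p$-basis of the span of the $\beta_{ij}$, and lift it to $A$. The formulas above define characters $\chi_\beta$ over $K$ for $\beta$ in this basis, and we extend by linearity to the span. These characters cut out an elementary abelian extension $L/K$, with group $\Gamma$. No nonzero one becomes trivial over $\Knr$. Hence $L\cap\Knr=K$, that is, the residue extension of $L/K$ is purely inseparable.

Let $T'=R_{L/K}\G_m/\G_m$. Then
\[
\Ext^1_\Gamma(\Z,X_*(T'))=H^1(\Gamma,\Z[\Gamma]/\Z)=H^2(\Gamma,\Z)=\Hom(\Gamma,\mathbb Q/\Z).
\]
So the matrix $(\chi_{\beta_{ij}})$ defines an extension of tori split by $L$,
\[
1\to(T')^r\to T\to\G_m^n\to1.
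\]
For any field $K'\supset K$, Hilbert's Theorem 90 embeds $H^1(K',T')$ in $\Br(K')$. Under this embedding, the connecting map of the extension is, up to sign, the cup product with the matrix of characters. Therefore the image of $T(K')$ in $(K'^*)^n$ consists of the $f$ such that
\begin{equation}\label{image}
\sum_j(\chi_{\beta_{ij}},f_j)=0\qquad\text{for all }i.
\end{equation}

\emph{The homomorphism to $\Phi$.} Let $K'\supset\Knr$ be discretely valued with uniformizer $\pi$, and with residue field $k'$ separable over $\ks$. For $x\in T(K')$ with image $f$, write $f_j=\pi^{e_j}u_j$ with $u_j$ a unit, and put
\[
\psi(x)=\omega:=(\dlog\bar u_j)_j\in(\Omega^1_{k'})^n.
\]
Suppose first that $K'$ is strictly henselian. By \eqref{kato}, condition \eqref{image} becomes
\[
\sum_j(\beta_{ij}\,\omega_j+e_j\,d\beta_{ij})=0\qquad\text{for all }i.
\]
Subtract $a$ times the equation for the row $b$ from the equation for the row $ab$. This gives $(b\cdot e)\,da=0$. So the class of $e$ modulo $p$ lies in $V\cap\F_p^n=0$. Thus \eqref{image} is equivalent to the conditions
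\[
e\equiv0\pmod p\qquad\text{and}\qquad\omega\in V\otimes_k\Omega^1_{k'}.
\]
By Lemma \ref{logforms}, $\psi$ maps $T(K')$ onto $\Phi_V(\ks)\simeq\Phi$. For general $K'$, passing to the strict henselization shows that $\psi$ still takes values in $\Phi_V(\ks)$. For $K'=\Knr$, we obtain a $\g$-equivariant surjection $\psi\colon T(\Knr)\to\Phi$.

\emph{Factorization through $\phi(T)$.} Since $\phi(T)=T(\Knr)/\s T^0(\Ash)$, it remains to show that $\psi$ kills every $x\in\s T^0(\Ash)$. Let $A'$ be the local ring of $\s T^0\otimes_A\Ash$ at the generic point of its special fiber, and let $K'$ be its fraction field. By smoothness, $K'$ is of the kind just considered. Let $\xi\in T(K')$ be the tautological point.

Translation by $x$ induces an $\Ash$-automorphism $\sigma$ of $A'$ with $\sigma(\xi)=x\xi$. The map $\psi$ commutes with $\sigma$, and $\sigma$ fixes $\Phi_V(\ks)$ pointwise. Hence $\psi(x\xi)=\psi(\xi)$, so $\psi(x)=0$.
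\end{proof}

\begin{thebibliography}{OS2}

\bibitem[An]{An} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem[BG]{BG} A. Bertapelle and C. D. Gonz\'alez-Avil\'es, \emph{On the cohomology of tori over local fields with perfect residue field}, arXiv:1311.4841.

\bibitem[Bi]{Bi} R. Bitan, \emph{The discriminant of an algebraic torus}, J. Number Theory \textbf{131} (2011).

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem[Br]{Br} B. Brahm, \emph{N\'eron-Modelle algebraischer Tori}, thesis, Universit\"at M\"unster, 2004.

\bibitem[BT]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984).

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive Groups}, 2nd ed., Cambridge University Press, 2015.

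\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques I}, Masson, 1970.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Le groupe de Brauer III}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[HR]{HR} T. Haines and M. Rapoport, \emph{On parahoric subgroups}, Adv. Math. \textbf{219} (2008).

\bibitem[Ka1]{Ka1} K. Kato, \emph{Galois cohomology of complete discrete valuation fields}, in: Algebraic $K$-theory, Part II, Lecture Notes in Math. \textbf{967}, Springer, 1982, 215--238.

\bibitem[Ka2]{Ka2} K. Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989), 101--131.

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. \textbf{109} (1997).

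\bibitem[NX]{NX} E. Nart and X. Xarles, \emph{Additive reduction of algebraic tori}, Arch. Math. \textbf{57} (1991).

\bibitem[OS1]{OS1} O. Overkamp and T. Suzuki, \emph{Chai's conjectures on base change conductors}, arXiv:2310.01289.

\bibitem[OS2]{OS2} O. Overkamp and T. Suzuki, \emph{Existence of global N\'eron models beyond semi-abelian varieties}, arXiv:2310.14567.

\bibitem[OV]{OV} O. Overkamp and I. Vanni, \emph{Unirational algebraic groups and tame ramification}, arXiv:2604.18436.

\bibitem[To]{To} B. Totaro, \emph{Pseudo-abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[Va]{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\bibitem[WW]{WW} W. Waterhouse and B. Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra \textbf{66} (1980).

\bibitem[Xa]{Xa} X. Xarles, \emph{The scheme of connected components of the N\'eron model of an algebraic torus}, J. Reine Angew. Math. \textbf{437} (1993).

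\end{thebibliography}

\end{document}
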